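\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{theorem}
\theoremstyle{plain}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\qed}{\hfill $\Box$ \par\medskip}
\title{\bf A Short Construction of Siegel Disks \\ on Rational Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Uehara's theorem that every nonnegative integer is the
number of Siegel disks of some rational surface automorphism with positive entropy.
All the automorphisms come from one explicit formula with a cyclic symmetry and a
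free parameter. Moreover, the centers of their Siegel disks lie on no periodic curve.
\end{abstract}

\section{Introduction} \label{sec:intro}
A fixed point of a holomorphic map is the center of a Siegel disk when the map becomes
an irrational rotation in suitable coordinates around it (see Section \ref{sec:pre}).
McMullen discovered that this can happen for surface automorphisms of positive entropy,
on K3 surfaces \cite{M1} and on rational surfaces \cite{M2}. Other rational examples
are due to Bedford-Kim \cite{BK1, BK3}.
Oguiso-Perroni \cite{OP} asked how many Siegel disks can coexist with positive entropy,
and showed that there is no bound in dimension $\ge 4$.
For rational surfaces the question was answered by Uehara, and our purpose is to give
a short proof of his result.

\begin{theorem}[{\cite[Theorem 1.1]{U}}] \label{thm:main1}
Let $k \ge 0$ be an integer. Then some rational surface $X$ carries an automorphism $F$
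with $h_{\mathrm{top}}(F)>0$ for which the number of fixed points that are centers of
Siegel disks is exactly $k$.
\end{theorem}

In \cite{U} the cases $k \le 2$ are treated separately, and the case $k \ge 3$ is
obtained from maps preserving three concurrent lines.
These maps are determined by discrete data, which must be chosen so as to control the
eigenvalues at $k$ fixed points at once, both for the map and for a Galois conjugate of it.
This is done by an approximation argument based on Bilu's equidistribution theorem,
and Saito's fixed point formula is then used to exclude further fixed points.
We use instead the birational map $f(x,z)=(x',z')$ of $\PP^1 \times \PP^1$ given by
\begin{equation} \label{eqn:map}
z' = \zeta z \, \frac{x+1}{x-1}, \qquad
x' = \delta x + (1+\delta) \, \frac{1-(z')^{2k}}{1-a (z')^{k}+(z')^{2k}},
\end{equation}
where $\zeta=\exp(2\pi i/3k)$, $\delta$ is a root of an explicit quartic polynomial,
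and $a$ is a parameter.

Three features of (\ref{eqn:map}) make the proof short.
First, all the fixed points can be read off from the formula.
Second, $f$ commutes with $(x,z) \mapsto (x,\zeta^3 z)$. Apart from four fixed points
that are never centers, there are just two orbits of $k$ fixed points under this
symmetry, so only two traces have to be controlled, however large $k$ is.
Third, $f$ lifts to an automorphism for all but four values of $a$.
We can therefore {\it choose} the eigenvalues at the first orbit,
and need only check that the second orbit does not consist of centers as well.

Next we consider the position of the centers.
The number of centers can also be raised just by blowing up one of them
(see Remark \ref{rem:blowup}), which merely cuts one Siegel disk into pieces joined by
invariant curves. The following supplement shows that our examples are not of this kind.
Here an irreducible curve $C \subset X$ is {\it periodic} if $F^n(C)=C$ for some $n \ge 1$.

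\begin{theorem} \label{thm:main2}
In Theorem \ref{thm:main1}, one can choose $F$ so that none of the $k$ centers lies on
a periodic curve.
\end{theorem}

In particular, if $F$ descends to an automorphism under a birational morphism
$X \to \overline{X}$, then the contracted curves avoid the centers.
We do not discuss the second theorem of \cite{U}, which concerns quadratic maps
preserving an irreducible cubic.

Our construction is closest to those of Bedford-Kim \cite{BK2, BK3}.
From them we take the idea of blowing up repeatedly over orbits of a rotation of finite
order on an invariant curve, and of computing the entropy modulo invariant curves.
Continuous families in which the eigenvalues at fixed points vary appear in \cite{BK2}.
The maps there have Jacobian $1$, which excludes Siegel disks at those points.
Taking the Jacobian to be a conjugate of a Salem number on the unit circle goes back
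to \cite{M1, M2}.

Section \ref{sec:pre} states the two general theorems that we use.
In Section \ref{sec:rul} we find the fixed points and deduce Theorems \ref{thm:main1}
and \ref{thm:main2} from two propositions, which are proved in Sections \ref{sec:pp1}
and \ref{sec:pp2}.

\section{Preliminary} \label{sec:pre}
Let $F$ be an automorphism of a smooth projective surface $X$.
The eigenvalues of $DF(P)$ at a fixed point $P$ are called the {\it multipliers} at $P$.
Two numbers $\mu,\nu \in \C^*$ are {\it multiplicatively independent} if
$\mu^l \nu^m=1$ with $l,m \in \mathbb{Z}$ implies $l=m=0$.

\begin{definition} \label{def:Siegel}
A fixed point $P$ is the {\it center of a Siegel disk}, or a {\it center} for short,
if it has an invariant neighborhood on which $F$ is analytically conjugate to the map
$(z_1,z_2) \mapsto (\mu z_1,\nu z_2)$ of a bidisk, where $|\mu|=|\nu|=1$ and
$\mu,\nu$ are multiplicatively independent.
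\end{definition}

We rely on the following two theorems, both of which are also used in \cite{U}.
The first combines the Siegel-Sternberg linearization theorem with Baker's estimate
for linear forms in logarithms.

\begin{theorem}[{\cite[\S 5]{M1}}] \label{thm:lin}
A fixed point is a center if its multipliers are multiplicatively independent algebraic
numbers of modulus $1$.
\end{theorem}

\begin{theorem}[\cite{Y}] \label{thm:Yomdin}
Every eigenvalue $\lambda$ of $F_*$ on $H_2(X;\mathbb{R})$ satisfies
$h_{\mathrm{top}}(F) \ge \log |\lambda|$.
\end{theorem}

\begin{remark} \label{rem:blowup}
Blow up a center with multipliers $(\mu,\nu)$, and lift $F$.
In the charts $(z_1,z_2/z_1)$ and $(z_1/z_2,z_2)$ the lift is linear, with multipliers
$(\mu,\nu/\mu)$ and $(\mu/\nu,\nu)$, as computed in \cite[\S 1]{BK3}.
Both pairs are multiplicatively independent, and the exceptional curve has no other fixed
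point. So the number of centers goes up by exactly one. The entropy does not decrease,
since $F$ is a factor of its lift.
Thus the cases $k \ge 2$ of Theorem \ref{thm:main1} already follow from the case $k=1$,
for instance from the examples of \cite[\S 10]{M2}.
We will use neither this remark nor those examples.
\end{remark}

\section{Birational Maps Preserving Three Rulings} \label{sec:rul}
Fix an integer $k \ge 1$, and put $\zeta:=\exp(2\pi i/3k)$ and $c:=\zeta+\zeta^{-1}$.
Note that $c=-1$ if $k=1$, and $1 \le c<2$ if $k \ge 2$. Consider the polynomial
\[
\chi(t):=(1+t)(1+t^3)-2kt(1+t+t^2).
\]
We have $\chi(t)=t^2\psi(t+t^{-1})$ with $\psi(y):=(y+2)(y-1)-2k(y+1)$.
Since $\psi(-2)>0$, $\psi(-1)<0$ and $\psi(2)<0$, the polynomial $\psi$ has a root
$\tau \in (-2,-1)$ and a root greater than $2$.
Hence the roots of $\chi$ are $\lambda^{\pm 1}$ and $e^{\pm i\theta}$, where
\[
\lambda>1, \qquad 2\cos\theta=\tau, \qquad 0<\theta<\pi.
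\]
They are algebraic units. The algebraic integer $\tau$ is not in $\mathbb{Z}$, so it is
conjugate to the other root of $\psi$. Therefore $e^{i\theta}$ is not a root of unity.

Let $\delta$ be a root of $\chi$, let $a \in \C \setminus \{\pm 1,\pm 2\}$, and put
\[
R(x):=\zeta\,\frac{x+1}{x-1}, \qquad s(Z):=\frac{1-Z^2}{1-aZ+Z^2}, \qquad
S(z):=(1+\delta)\,s(z^k).
\]
Then the map (\ref{eqn:map}) is $f=f_2 \circ f_1$, where
\[
f_1(x,z):=(x,R(x)z), \qquad f_2(x,z):=(\delta x+S(z),z).
\]
Both factors are birational, and they preserve the three rulings $\{z=0\}$,
$\{z=\infty\}$ and $\{x=\infty\}$. Note that $S(0)=1+\delta=-S(\infty)$.

\begin{proposition} \label{prop:auto}
There is an iterated blowup $X \to \PP^1 \times \PP^1$, over the points $(1,0)$,
$(-1,\infty)$ and finitely many points of $\{\infty\} \times \C^*$, that lifts $f$ to
an automorphism $F : X \to X$ with $h_{\mathrm{top}}(F) \ge \log\lambda>0$.
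\end{proposition}

The proof is given in Section \ref{sec:pp1}. To describe the fixed points of $F$, we put
\[
x_0:=\frac{1+\zeta}{1-\zeta}, \qquad x_1:=\frac{1+\delta}{1-\delta}, \qquad
b:=\frac{x_0}{x_1}.
\]

\begin{lemma} \label{lem:fix}
No fixed point of $F$ lies on an exceptional curve of the blowup, and the fixed points
are as follows.
\begin{enumerate}
\item The four points $(\infty,0)$, $(\infty,\infty)$, $(x_1,0)$, $(-x_1,\infty)$,
whose multipliers are respectively
\[
(\delta^{-1},\zeta), \quad (\delta^{-1},\zeta^{-1}), \quad
(\delta,\zeta\delta^{-1}), \quad (\delta,\zeta^{-1}\delta^{-1}).
\]
None of these pairs is multiplicatively independent.
\item The points $(x_0,z)$ such that $z \in \C^*$ and $Z:=z^k$ satisfies $s(Z)=b$.
At such a point,
\begin{equation} \label{eqn:trace}
\mathrm{Det}\,DF=\delta, \qquad
\mathrm{Tr}\,DF=(1+\delta)\Bigl\{1+\frac{k(2-c)}{2}\,Zs'(Z)\Bigr\}.
\end{equation}
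\end{enumerate}
\end{lemma}
{\it Proof}.
Regard $x$ and $z$ as holomorphic maps $X \to \PP^1$. By continuity, each of the identities
\[
z \circ F=R(x)z, \qquad x \circ F=\delta x+S(z \circ F)
\]
holds at every point of $X$ where its right side is not of the form $0 \cdot \infty$
or $\infty+\infty$.
At a fixed point with $z \in \C^*$, the first identity gives $R(x)=1$, that is, $x=x_0$.
The second then gives $S(z)=(1-\delta)x_0$, that is, $s(z^k)=b$.
At a fixed point with $z=0$ the second identity gives $x \in \{\infty,x_1\}$,
and at one with $z=\infty$ it gives $x \in \{\infty,-x_1\}$.
As $x_0,x_1 \notin \{\pm 1,\infty\}$, none of the points so obtained is blown up,
and $f$ is holomorphic at each of them and fixes it.

At the points in (1) the derivative is triangular, and the multipliers follow from
$R(\infty)=\zeta$ and $R(\pm x_1)=\zeta\delta^{\mp 1}$.
They are dependent because $\zeta^{3k}=1$. At a point in (2) we have
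\[
DF=\begin{pmatrix} \delta+zS'(z)R'(x_0) & S'(z) \\ zR'(x_0) & 1 \end{pmatrix},
\]
where $R'(x_0)=-(1-\zeta)^2/(2\zeta)=(2-c)/2$ and $zS'(z)=k(1+\delta)Zs'(Z)$.
This gives (\ref{eqn:trace}).
\qed

The next proposition, proved in Section \ref{sec:pp2}, selects the parameter.

\begin{proposition} \label{prop:par}
Let $\delta=e^{i\theta}$. Then $a$ can be chosen so that the equation $s(Z)=b$ has
exactly two roots $Z_1 \neq Z_2$, both in $\C^*$, with the following properties.
\begin{enumerate}
\item The multipliers $\mu,\nu$ at the points $(x_0,z)$ with $z^k=Z_1$ are
multiplicatively independent algebraic numbers of modulus $1$.
\item No multiplier at the points $(x_0,z)$ with $z^k=Z_2$ has modulus $1$.
\end{enumerate}
\end{proposition}

\noindent
{\it Proof of Theorem \ref{thm:main1}}.
For $k \ge 1$, take $\delta$ and $a$ as in Proposition \ref{prop:par}.
The automorphism $F$ of Proposition \ref{prop:auto} has positive entropy.
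By Theorem \ref{thm:lin}, the $k$ points $(x_0,z)$ with $z^k=Z_1$ are centers.
By Lemma \ref{lem:fix} and Proposition \ref{prop:par} (2), no other fixed point is a center.
To obtain an automorphism without centers, take any of the maps $f$ with $\delta=\lambda$.
Then Lemma \ref{lem:fix} shows that every fixed point has a multiplier off the unit circle.
\qed

\noindent
{\it Proof of Theorem \ref{thm:main2}}.
Let $k \ge 1$ and let $F$ be as above. Suppose that a periodic curve $C$ passes through
a center. In the Siegel disk, $C$ is invariant under the closure of the group generated
by some $(\mu^n,\nu^n)$, which is the whole torus $(S^1)^2$.
An orbit of this torus off the coordinate axes is a totally real surface and cannot lie
in $C$. So $C$ contains an axis, and hence $F(C)=C$.

The induced automorphism of the normalization of $C$ has a fixed point with multiplier
$\kappa \in \{\mu,\nu\}$, which is not a root of unity.
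The normalization is therefore $\PP^1$, and the automorphism is $u \mapsto \kappa^{-1}u$
in a coordinate $u$ vanishing at its second fixed point.
Let $P \in C$ be the image of this second point. In local coordinates at $P$, write the
normalization map as $\varphi(u)=u^m v+O(u^{m+1})$ with $m \ge 1$ and
$v \in \C^2 \setminus \{0\}$.
The relation $F(\varphi(u))=\varphi(\kappa^{-1}u)$ shows that $\kappa^{-m}$ is a
multiplier at the fixed point $P$.
But every multiplier of modulus $1$ at a fixed point is $\mu$, $\nu$, or a root of unity
times a power of $\delta=\mu\nu$.
Each possibility contradicts the independence of $\mu$ and $\nu$.
\qed

\section{Proof of Proposition \ref{prop:auto}} \label{sec:pp1}
Write $a=q+q^{-1}$. The assumption $a \neq \pm 1,\pm 2$ means that $q^6 \neq 1$.
Hence the sets
\[
\Pi_0:=\{p \in \C^* \mid p^k=q \text{ or } p^k=q^{-1}\}, \qquad
\Pi_1:=\zeta\Pi_0, \qquad \Pi_2:=\zeta^2\Pi_0
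\]
are disjoint and have $2k$ elements each, and $\zeta\Pi_2=\Pi_0$. Let $\Pi$ be their union.
From
\[
2s(Z)=\frac{q+Z}{q-Z}+\frac{q^{-1}+Z}{q^{-1}-Z}
\]
we see that the poles of $S$ are the points $p \in \Pi_0$, and that at each of them
\begin{equation} \label{eqn:res}
\lim_{z \to p}\,(z/p-1)S(z)=-r, \qquad r:=\frac{1+\delta}{k} \neq 0.
\end{equation}

First we define the surface. Let $X_0$ be the blowup of $\PP^1 \times \PP^1$ at the points
$(\infty,p)$ with $p \in \Pi$. Let $E_p$ be the exceptional curve over $(\infty,p)$, and
$L_p$ the strict transform of $\{z=p\}$.
The function $w=x(z/p-1)$ restricts to a coordinate on $E_p$. It is $0$ at
$E_p \cap L_p$, and $\infty$ at the point where $E_p$ meets the strict transform of
$\{x=\infty\}$. We write $[p;w]$ for the point of $E_p$ with coordinate $w$. Put
\[
w_0:=-r, \qquad w_1:=\delta(w_0+2), \qquad w_2:=\delta(w_1+2).
\]
The equation $\chi(\delta)=0$ enters only through the identity
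\begin{equation} \label{eqn:close}
\delta(w_2+2)-r=2\delta(1+\delta+\delta^2)-r(1+\delta^3)=-\chi(\delta)/k=0.
\end{equation}
Let $X$ and $X'$ be the blowups of $X_0$ at the following points, where $j=0,1,2$ and
$p \in \Pi_j$:
\[
\begin{array}{llll}
X : & (1,0), & (-1,\infty), & [p;w_j], \\[1mm]
X' : & (-1,0), & (1,\infty), & [\zeta p;w_j+2].
\end{array}
\]

We claim that $f_1$ lifts to an isomorphism $X \to X'$.
It is an automorphism of $\{x \neq \pm 1\}$ and sends $(\infty,p)$ to $(\infty,\zeta p)$.
Since $R(x)=\zeta(1+2/x+O(x^{-2}))$, its lift to $X_0$ sends $[p;w]$ to $[\zeta p;w+2]$.
So it matches the points blown up over $\{x \neq \pm 1\}$.
Near the fibers $\{x=\pm 1\}$ it is an elementary transformation, because $R$ has a simple
zero at $-1$ and a simple pole at $1$.
Namely, it blows up $(-1,\infty)$ and contracts $\{x=-1\}$ to $(-1,0)$, and it blows up
$(1,0)$ and contracts $\{x=1\}$ to $(1,\infty)$. This proves the claim.

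Next we claim that $f_2$ lifts to an isomorphism $X' \to X$.
It is an automorphism of $\{z \notin \Pi_0\}$ fixing $(\infty,p)$ for
$p \in \Pi_1 \cup \Pi_2$, and its lift to $X_0$ sends
\[
(-1,0) \mapsto (1,0), \qquad (1,\infty) \mapsto (-1,\infty), \qquad
[p;w] \mapsto [p;\delta w] \quad (p \in \Pi_1 \cup \Pi_2).
\]
So it matches the points blown up over $\{z \notin \Pi_0\}$.
Now let $D$ be a small disk around $p \in \Pi_0$.
The map $(w,z)$ presents the part of $X_0$ over $D$ as the blowup of $\PP^1 \times D$ at
$(0,p)$, with exceptional curve $L_p$. Thus, by (\ref{eqn:close}), the parts of $X'$ and
$X$ over $D$ are the blowups of $\PP^1 \times D$ at the pairs of distinct points
\[
(0,p),\ (r/\delta,p) \qquad \text{and} \qquad (-r,p),\ (0,p),
\]
respectively. In these coordinates $f_2$ is
\[
(w,z) \mapsto \bigl(\delta w+(z/p-1)S(z),\,z\bigr).
\]
By (\ref{eqn:res}), this is an automorphism of $\PP^1 \times D$ that takes the first pair
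to the second, in the order written. This proves the second claim, and hence
$f=f_2 \circ f_1$ lifts to an automorphism $F$ of $X$.

It remains to estimate the entropy. Let $A$, $B$ and $G_p$ be the exceptional curves in
$X$ over $(1,0)$, $(-1,\infty)$ and $[p;w_j]$. Let $M$ be the strict transform of
$\{x=-1\}$, and keep the names $E_p$, $L_p$ for the strict transforms of these curves.
The two claims show that
\begin{equation} \label{eqn:curves}
F(M)=A, \qquad
F(G_p)=\left\{
\begin{array}{ll}
G_{\zeta p} & (p \in \Pi_0 \cup \Pi_1), \\[1mm]
L_{\zeta p} & (p \in \Pi_2).
\end{array}
\right.
\end{equation}
Let $H$ and $V$ be the classes of the fibers of $z$ and of $x$.
Then $H$, $V$, $A$, $B$ and the $E_p$, $G_p$ with $p \in \Pi$ form a basis of
$H_2(X;\mathbb{R})$.
The automorphism $F$ permutes the curves $E_p$ and preserves the strict transforms of
the three rulings, whose classes are
\[
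H-A, \qquad H-B, \qquad V-\sum_{p \in \Pi}(E_p+G_p).
\]
Let $W$ be the quotient of $H_2(X;\mathbb{R})$ by the span of these three classes and the
$E_p$, and let $T : W \to W$ be induced by $F_*$.
The space $W$ has a basis consisting of $H$ and the $G_p$.
With $\Gamma_j:=\sum_{p \in \Pi_j}G_p$, we have in $W$
\[
A=H, \qquad M=V-B=\Gamma_0+\Gamma_1+\Gamma_2-H, \qquad L_p=H-G_p \quad (p \in \Pi_0).
\]
So (\ref{eqn:curves}) gives $T\Gamma_0=\Gamma_1$, $T\Gamma_1=\Gamma_2$ and
\[
(1+T^3)\Gamma_0=2kH, \qquad (1+T)H=T(1+T+T^2)\Gamma_0.
\]
It follows that $\Gamma_0,T\Gamma_0,T^2\Gamma_0,T^3\Gamma_0$ are linearly independent
and that $\chi(T)\Gamma_0=0$.
They thus span an invariant subspace on which $T$ has characteristic polynomial $\chi$.
Hence $\lambda$ is an eigenvalue of $F_*$, and Theorem \ref{thm:Yomdin} completes the proof.
\qed

\section{Proof of Proposition \ref{prop:par}} \label{sec:pp2}
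Let $\delta=e^{i\theta}$, and put $\sigma:=2\cos(\theta/2)$, so that
$1+\delta=\sigma e^{i\theta/2}$ and $\sigma^2=\tau+2$. We have
\begin{equation} \label{eqn:b}
b^2=\frac{(2-\tau)(2+c)}{(2+\tau)(2-c)}, \qquad
b^2-1=\frac{4(c-\tau)}{\sigma^2(2-c)}.
\end{equation}
In particular $b \neq 0,\pm 1$, because $-2<\tau<-1 \le c<2$.
The equation $s(Z)=b$ reads
\[
(b+1)Z^2-abZ+(b-1)=0.
\]
We take its root $Z_1 \in \C^*$ as the parameter, that is, we put
\[
a:=\frac{(b+1)Z_1+(b-1)Z_1^{-1}}{b}, \qquad Z_2:=\frac{b-1}{(b+1)Z_1}.
\]
Call $Z_1$ {\it admissible} if $a \neq \pm 1,\pm 2$ and $Z_1 \neq Z_2$.
This excludes only finitely many values.

For admissible $Z_1$, let $\rho_j$ be the value of $e^{-i\theta/2}\,\mathrm{Tr}\,DF$ at
the fixed points with $z^k=Z_j$.
Since $\mathrm{Det}\,DF=\delta$, the multipliers there are $e^{i\theta/2}\xi^{\pm 1}$ with
$\xi+\xi^{-1}=\rho_j$. So neither of them has modulus $1$ if $\rho_j \notin [-2,2]$.
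By (\ref{eqn:trace}) and logarithmic differentiation of $s$,
\begin{equation} \label{eqn:rho}
\rho_j-\sigma=\frac{k\sigma(2-c)}{2}\,Z_js'(Z_j), \qquad
Z_js'(Z_j)=b\Bigl(b-\frac{1+Z_j^2}{1-Z_j^2}\Bigr).
\end{equation}
Thus $\rho_1$ is a nonconstant rational function of $Z_1$.
Consequently, {\it all but finitely many complex numbers occur as $\rho_1$ for an
admissible $Z_1$}.

Next we express $\rho_2$ in terms of $\rho_1$.
The form $dZ/\{Z(s(Z)-b)\}$ has its poles at $0$, $\infty$, $Z_1$, $Z_2$, with residues
$1/(1-b)$, $1/(1+b)$ and $1/(Z_js'(Z_j))$ for $j=1,2$. These sum to zero, so
(\ref{eqn:b}) and (\ref{eqn:rho}) give
\begin{equation} \label{eqn:inv}
\frac{1}{\rho_1-\sigma}+\frac{1}{\rho_2-\sigma}=\frac{\sigma}{k(c-\tau)}.
\end{equation}
This says that $\rho_2=\iota(\rho_1)$, where $\iota$ is a nontrivial M\"obius involution
that fixes $\sigma$ and does not depend on $Z_1$.

\begin{lemma} \label{lem:int}
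There is a nonempty open interval $J \subset [-2,2]$ such that $\iota(J)$ is disjoint
from $[-2,2]$.
\end{lemma}
{\it Proof}.
Otherwise, by continuity, $\iota$ maps $[-2,2]$ into itself. Being an involution, it then
maps $[-2,2]$ onto itself and permutes the end points.
It cannot fix the three points $-2,\sigma,2$, so $\iota(2)=-2$.
Substituting this into (\ref{eqn:inv}) and using $4-\sigma^2=2-\tau$, we get
$2k(c-\tau)=2-\tau$.
For $k=1$ this says $\tau=-4$. For $k \ge 2$ the left side exceeds $8$ and the right side
is less than $4$. Both are impossible.
\qed

Finally we choose the multipliers. The number $\gamma:=(3+4i)/5$ has modulus $1$.
Neither $\gamma$ nor $\gamma^{-1}$ is an algebraic integer, so $\gamma^n$ is not an
algebraic integer for any $n \neq 0$. In particular $\gamma$ is not a root of unity, and
the numbers
\[
e^{-i\theta/2}(\gamma^n+\delta\gamma^{-n})=2\,\mathrm{Re}\,(\gamma^ne^{-i\theta/2})
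\qquad (n \ge 1)
\]
are dense in $[-2,2]$. Hence one of them lies in $J$ and occurs as $\rho_1$ for an
admissible $Z_1$. Fix this $n$ and this $Z_1$.
Then $\rho_2 \notin [-2,2]$ by Lemma \ref{lem:int}, which is assertion (2).
The multipliers at the points with $z^k=Z_1$ are $\mu=\gamma^n$ and
$\nu=\delta\gamma^{-n}$, which are algebraic and of modulus $1$.
If $\mu^l\nu^m=1$, then $\gamma^{n(l-m)}=\delta^{-m}$ is an algebraic integer, so $l=m$.
Then $\delta^m=1$, so $l=m=0$. This is assertion (1).
\qed

\end{document}
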